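\documentclass[aps,a4paper,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Existence, Uniqueness and Multiplicity of Multimagnetic Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spherically symmetric BPS monopoles in the $\mathrm{SU}(2)^N$ models whose permeabilities are products of inverse powers of the Higgs fields. We prove that a monopole exists for every $N$ and every matrix of nonnegative exponents, and we find its behavior at the origin. The monopole is unique unless three or more sectors are strongly and mutually coupled. In particular, it is always unique for $N=2$. The number three is sharp: for every $N\geq3$ we construct a ring of $N$ sectors that supports at least three different monopoles with the same charges, vacuum values and energy.
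\end{abstract}
\maketitle

\section{Introduction}

The monopole of 't Hooft and Polyakov~\cite{thooft,polyakov} obeys first order equations in the Bogomol'nyi-Prasad-Sommerfield (BPS) limit, where it is known in closed form~\cite{ps,bogo}. First order equations survive when the kinetic terms are multiplied by suitable functions of the Higgs field~\cite{casana}. This freedom has led to small and hollow monopoles~\cite{hollow} and to further exact profiles~\cite{shapes}.

With several gauge factors, one monopole can act as the medium of another. Bazeia, Marques and Menezes used this idea for $\mathrm{SU}(2)\times\mathrm{SU}(2)$~\cite{bimag}. Bazeia, Liao and Marques extended it to $N$ factors, coupled through an arbitrary matrix of nonnegative exponents~\cite{multi}. They solved six examples numerically, with $N=3$ and $N=4$. In all of them the matrix is triangular, so the sectors can be integrated one after another. These works give no existence or uniqueness proof, and they treat no example with feedback between sectors.

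The closest rigorous result we know is due to Silva and Mohammadi~\cite{silva}. They settled existence and uniqueness for a single sector in a prescribed power-law medium, by reducing the equations to an autonomous planar system. Continuous families of monopoles appear there and in Ref.~\cite{internal}, but for couplings outside the class of Ref.~\cite{multi}. Within that class a single sector has exactly one monopole. The planar reduction is not available for coupled sectors.

Here we consider the whole class of Ref.~\cite{multi} and obtain three results. First, every model has a monopole, whose powers at the origin are fixed by an algebraic system. Second, the monopole is unique if every group of mutually coupled sectors either has at most two members or obeys an explicit weak coupling condition. This includes all six examples of Ref.~\cite{multi}, for any values of their parameters. Third, a feedback loop through $N\geq3$ sectors can produce at least three monopoles. The charges and couplings therefore need not determine the arrangement of the shells.

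In Sec.~\ref{gen} we rewrite the first order equations, prove existence and study the origin. Uniqueness is the subject of Sec.~\ref{one}, and the rings are constructed in Sec.~\ref{several}. We close in Sec.~\ref{disc} with comments and open questions.

\section{General Procedure}\label{gen}

In the BPS limit, the Lagrangian density of Ref.~\cite{multi} is
\be
\mathcal L=-\sum_{n=1}^N\left(\frac{P_n}{4}F^{a}_{n\,\mu\nu}F_n^{a\mu\nu}+\frac{1}{2P_n}D_\mu\phi^a_nD^\mu\phi^a_n\right),
\qquad P_n=\prod_{k=1}^N|\phi_k|^{-a_{nk}},\quad a_{nk}\geq0 .
\ee
Sector $n$ has gauge coupling $g_n>0$ and vacuum value $v_n>0$. For unit charges the energy obeys $E\geq4\pi\sum_nv_n/g_n$. With $\phi_n^a=v_nH_n(r)x_a/r$ and $A^a_{n\,i}=\varepsilon_{aib}x_b(1-K_n(r))/(g_nr^2)$, the bound is attained when~\cite{multi}
\be\label{fo}
H_n'=\frac{1-K_n^2}{m_nr^2W_n},\qquad K_n'=-m_nW_nH_nK_n,\qquad W_n=\prod_k|H_k|^{a_{nk}} .
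\ee
We call $m_n=g_nv_n\prod_kv_k^{a_{nk}}$ the mass parameters. By a \emph{monopole} we mean a $C^1$ solution of \eqref{fo} on $r>0$, with all $W_n>0$ there, such that
\be
H_n(0)=0,\qquad K_n(0)=1,\qquad H_n(\infty)=1,\qquad K_n(\infty)=0 .
\ee
The energy density of sector $n$ is then
\be\label{rho}
\rho_n=\frac{v_n}{g_nr^2}\left[H_n(1-K_n^2)\right]' .
\ee
Thus $H_n(1-K_n^2)$ is the fraction of its energy inside the radius $r$, and every monopole saturates the bound.

The equation for $K_n$ is linear, so $K_n>0$. We put $K_n=e^{-u_n}$ and $f(u)=1-e^{-2u}$. The product $H_nu_n$ vanishes at the origin and has derivative $u_nf(u_n)/(m_nr^2W_n)+m_nW_nH_n^2\geq0$. If it vanished at some $r>0$, we would have $H_n=u_n=0$ on $(0,r]$, and then everywhere by uniqueness for the initial value problem. Hence $H_n$ and $u_n$ are positive and increasing.

Let a dot denote the derivative with respect to $t=\ln r$. We regard each function as depending on $r$ or on $t$, as convenient, and define
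\be
p_n=\dot H_n/H_n,\qquad y_n=\dot u_n,\qquad b_{nk}=\delta_{nk}+a_{nk}.
\ee
For one sector, the variable $p$ and Eq.~\eqref{ric} below were used in Ref.~\cite{silva}. A monopole solves
\be\label{int}
p_n=\frac{f(u_n)}{y_n},\qquad u_n=\int_{-\infty}^ty_n\,d\tau,\qquad
y_n=m_n\exp\left(t-\int_t^\infty\left[\sigma_n+(bp)_n\right]d\tau\right)
\ee
with $\sigma_n=0$. We include the given functions $\sigma_n$, called \emph{drives}, in order to describe some sectors in the background of others. Drives and solutions of \eqref{int} are always taken to be continuous, nonnegative, bounded on $\mathbb R$ and integrable near $t=+\infty$.

Write $S_n=\dot y_n/y_n=1+\sigma_n+(bp)_n$. Equation \eqref{int} gives
\be\label{ric}
\dot p_n=2K_n^2-p_nS_n,\qquad \lim_{t\to\infty}e^tp_n=1/m_n .
\ee
Since $u_n/y_n=\int_{-\infty}^t\exp(-\int_\tau^tS_n)\,d\tau$ and $e^{-2u}\leq f(u)/2u\leq1$, it also gives
\be\label{sand}
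\frac{2K_n^2(t)}{\sup_{\tau\leq t}S_n(\tau)}\leq p_n(t)\leq\frac{2}{\inf_{\tau\leq t}S_n(\tau)} .
\ee
The upper bound shows that the $p_n$ of a monopole are indeed bounded. Conversely, a solution of \eqref{int} with $\sigma=0$ defines a monopole through $H_n=\exp(-\int_t^\infty p_n)$, because the lower bound forces $H_n\to0$ at the origin.

We shall often use the following observation.
\begin{quote}
$(\ast)$ Let $h$ be locally Lipschitz and bounded on $(-\infty,T]$. Suppose that $\dot h\leq-ch$ almost everywhere on the set where $h>0$, with $c>0$ constant. Then $h\leq0$ on $(-\infty,T]$.
\end{quote}
Indeed, a positive value of $h$ would grow exponentially as $t\to-\infty$. As a first application, let $q_n$ be the positive root of $q(1+b_{nn}q)=2$. Taking $h=p_n-q_n$ in \eqref{ric}, we get
\be\label{q}
p_n\leq q_n=\frac{4}{1+\sqrt{9+8a_{nn}}}\leq\min\left(1,\sqrt{2/b_{nn}}\right).
\ee

We can now solve \eqref{int}. Let $\beta$ be the largest row sum of $b$, and choose $T$ such that $\int_T^\infty\sigma_n\leq1$ and $m_ne^T\geq e^{\beta+1}$ for all $n$. We work in the Banach space of continuous functions with norm $\sup e^{-|t|}|p(t)|$. On uniformly bounded sets, its convergence is locally uniform convergence. Consider the closed convex set given by $0\leq p_n\leq2$ on $\mathbb R$ and $p_n\leq e^{T-t}$ for $t\geq T$. For $p$ in this set, compute $y_n$ and $u_n$ from \eqref{int} and put $\hat p_n=f(u_n)/y_n$. Since $u_n\leq y_n$, we have $\hat p_n\leq2$. For $t\geq T$ we have $\hat p_n\leq1/y_n\leq e^{\beta+1-t}/m_n\leq e^{T-t}$. The set is therefore mapped into itself. The map is continuous by dominated convergence. It is compact because the derivatives $2K_n^2-\hat p_nS_n$ are uniformly bounded. Schauder's theorem provides a fixed point.

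\emph{Problem \eqref{int} always has a solution. In particular, a monopole exists for every $N$, all $a_{nk}\geq0$ and all $g_n,v_n>0$.}

Let us examine a monopole near the origin. Brouwer's theorem, applied to $\nu_n\mapsto2/[1+(b\nu)_n]$ on $[0,2]^N$, gives a positive solution of
\be\label{nu}
\nu_n\Big(1+\nu_n+\sum_ka_{nk}\nu_k\Big)=2,\qquad n=1,\dots,N .
\ee
Any positive solution has $\nu_n\leq1$. The quantity $d(t)=\max_n\sup_{\tau\leq t}|\ln(p_n(\tau)/\nu_n)|$ is finite by \eqref{sand}. For $p\in(0,1]^N$, the derivatives of $\ln[1+(bp)_n]$ with respect to the $\ln p_k$ are nonnegative, and their sum is at most $\theta=\beta/(1+\beta)<1$. Therefore $|\ln(\nu_nS_n/2)|\leq\theta d(t)$ on $(-\infty,t]$, and \eqref{sand} yields
\[
d(t)\leq\theta d(t)+2\max_nu_n(t).
\]
As $u_n\leq m_nr$, it follows that $p_n=\nu_n+O(r)$. This holds for every positive solution of \eqref{nu}, so there is only one. We integrate $p_n$ and $S_n$, and write \eqref{rho} as $\rho_n=v_nH_nf(u_n)(p_n+2K_n^2/p_n)/(g_nr^3)$, to reach the following conclusion.

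\emph{For every monopole, up to factors $1+O(r)$ and with positive coefficients,}
\be\label{core}
H_n\propto r^{\nu_n},\qquad u_n=c_nr^{2/\nu_n},\qquad\rho_n\propto r^{(1-\nu_n)(2-\nu_n)/\nu_n} .
\ee
\emph{Sector $n$ is hollow, meaning $\rho_n(0)=0$, if and only if $P_n$ is not constant.}

We call $c_n$ the core amplitude. For a shell on a standard core, and for a single sector, \eqref{core} agrees with the powers found in Refs.~\cite{bimag,silva}.

We shall also need the radial form of a single driven sector. With $w(r)=\exp(-\int_{\ln r}^\infty\sigma\,dt)$, which is nondecreasing and tends to $1$, it reads
\be\label{single}
(H^b)'=\frac{b\,f(u)}{mr^2w},\qquad u'=mwH^b .
\ee
Integration gives
\be\label{est}
1-H^b(r)\leq\frac{b}{m\,r\,w(r)},\qquad u(r)\leq m\,r\,w(r).
\ee

\section{MODELS WITH A UNIQUE MONOPOLE}\label{one}

\subsection{First Model}\label{pair}

We begin with two driven sectors that act on each other, so that $b_{12},b_{21}>0$. Of the diagonal entries we only use $b_{11},b_{22}\geq0$. Let $p$ and $\tilde p$ solve \eqref{int} with the same drives and mass parameters. The function $\xi_n=\ln(e^{2u_n}-1)$ obeys $\dot\xi_n=2/p_n$, and $K_n^2=1/(1+e^{\xi_n})$ decreases with it. The differences $\Xi_n=\tilde\xi_n-\xi_n$ and $D_n=\tilde p_n-p_n$ therefore satisfy
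\be\label{diff}
\dot\Xi_n=-\frac{2D_n}{p_n\tilde p_n},\qquad
\dot D_1=-k_1\Xi_1-d_1D_1-b_{12}Z,\qquad
\dot D_2=-k_2\Xi_2-d_2D_2-b_{21}Z .
\ee
Here the $k_n$ are continuous and positive, $d_n=1+\sigma_n+b_{nn}(p_n+\tilde p_n)$, and $Z=\tilde p_2D_1+p_1D_2$. Hence the vector
\be
V=(-\Xi_1,\;D_1,\;-D_2,\;\Xi_2)
\ee
solves a linear system whose matrix is continuous and tridiagonal, with positive entries next to the diagonal.

For such systems we have the following theorem of Schwarz~\cite{schwarz}; see also Refs.~\cite{smillie,ms}. Let $s^-(V)$ be the number of sign changes in $V$ after deleting its zero entries. Let $s^+(V)$ be the largest number obtainable by assigning signs to those entries. If $V\not\equiv0$, then
\be\label{sch}
s^+(V(t))\leq s^-(V(t_0))\quad\text{for }t>t_0,
\ee
and the first and last components of $V$ vanish only finitely many times.

Suppose that $V\not\equiv0$. Near each end of the real line, $\Xi_1$ and $\Xi_2$ have fixed signs. Exchanging the two solutions does not affect $s^\pm$, so there are two cases at each end. We first show that $s^-(V(t_0))\leq1$ for some $t_0$.

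(i) Let $\Xi_1,\Xi_2>0$ on $(-\infty,T]$. Then $s^-=1$ unless $D_1,D_2>0$. If the latter held on the whole half line, we would have $\dot D_1\leq-D_1$ there, contrary to $(\ast)$.

(ii) Let $\Xi_1>0>\Xi_2$ on $(-\infty,T]$, and put $h=b_{21}\max(D_1,0)+b_{12}\max(-D_2,0)$. Almost everywhere,
\[
\dot h\leq-h-b_{12}b_{21}Z\left(\mathbf 1_{D_1>0}-\mathbf 1_{D_2<0}\right)\leq-h,
\]
because $Z$ has the sign of the bracket whenever the bracket is nonzero. By $(\ast)$ we get $D_1\leq0\leq D_2$, so $s^-=0$.

By \eqref{sch}, $s^+(V(t))\leq1$ for all large $t$. We now show that this is incompatible with the conditions at infinity.

(iii) Let $\Xi_1>0>\Xi_2$ for large $t$. Then $s^+$ is even, hence zero, and $D_1<0<D_2$. The terms with $Z$ cancel in the derivative of $\Lambda=b_{12}D_2-b_{21}D_1>0$, which leaves $\dot\Lambda\geq-(d_1+d_2-1)\Lambda$. Each $d_n-1$ is integrable near $+\infty$, so $e^t\Lambda$ stays above a positive constant. But $e^tD_n\to0$ by \eqref{ric}.

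(iv) Let $\Xi_1,\Xi_2>0$ for large $t$. From \eqref{int},
\[
D_n=\eta_n+p_n\left[\exp\left(\int_t^\infty(bD)_n\right)-1\right]=\eta_n+\gamma_n\int_t^\infty(bD)_n ,
\qquad\eta_n=\frac{f(\tilde u_n)-f(u_n)}{\tilde y_n}.
\]
Both $\eta_n$ and $\gamma_n$ are positive and integrable near $+\infty$. For large $T$, the last term is a positive operator of norm less than one acting on $D\in L^1(T,\infty)^2$. The Neumann series gives $D_n\geq\eta_n>0$. Then $s^+=3$, which is again a contradiction.

We conclude that $V\equiv0$. A single driven sector with coefficient $b$ is covered as well, since two copies of any of its solutions solve the pair problem with all $b_{nk}=b/2$.

\emph{For one sector, and for two mutually coupled sectors, problem \eqref{int} has exactly one solution, whatever the exponents, mass parameters and drives.}

\subsection{Second Model}\label{weak}

We now allow any number of sectors and estimate how strongly one of them responds to the others. We write $\|\cdot\|$ for the norm of $L^1(\mathbb R,dt)$. Consider a single sector with $b\geq1$, and let $q(1+bq)=2$ as in \eqref{q}. We take its drive to be a nonnegative linear combination of the $p_k$ of some monopole. For every $m$, the solution is then an additional sector of an undriven model, so it obeys \eqref{core}. Its power $\nu$ depends only on $b$ and $\sigma(-\infty)$.

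First compare two such solutions with $\sigma(-\infty)=\tilde\sigma(-\infty)$ and equal core amplitudes. The variables $x=\ln f(u)$ and $z=-\ln p$ satisfy
\[
\dot x=J,\qquad\dot z=-J+1+\sigma+be^{-z},\qquad J=2(1-e^x)e^z .
\]
Since $J$ decreases with $x$ and increases with $z$, we have almost everywhere
\[
\frac{d}{dt}\left(|\tilde x-x|+|\tilde z-z|\right)\leq|\tilde\sigma-\sigma|-b|\tilde p-p| .
\]
This is the familiar $L^1$ contraction of monotone conservative systems~\cite{ct}. The bracket tends to $0$ at $-\infty$ and to $|\ln(\tilde m/m)|$ at $+\infty$. Hence
\be\label{kato}
b\|\tilde p-p\|+|\ln(\tilde m/m)|\leq\|\tilde\sigma-\sigma\| .
\ee

Next compare two solutions with the same drive and $\tilde m\neq m$. Their amplitudes differ by \eqref{kato}, say $\tilde c>c$, so $\Xi>0$ near $-\infty$. As in \eqref{diff}, $\dot D=-k\Xi-dD$ with $d\geq1$. On any half line $(-\infty,T]$ where $\Xi>0$, $(\ast)$ gives $D\leq0$, so $\Xi$ is nondecreasing there. Thus $\tilde u>u$ and $\tilde p\leq p$ on all of $\mathbb R$. The derivative of $\ln(\tilde y/y)$ is $bD$, and integration gives
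\be\label{cm}
b\|\tilde p-p\|=\ln(\tilde c/c)-\ln(\tilde m/m).
\ee

To bound the right side, let a bar denote the solution with $\sigma=0$ and $m=1$, whose power is $\nu=q$. Comparing it with its translates in $t$, as in the last paragraph, shows that $\bar p$ is nonincreasing. Define $\vartheta$ and $\omega$ by $u(t)=\bar u(\vartheta(t))$ and $\dot\vartheta=e^\omega$. Then $y=\bar y(\vartheta)e^\omega$ and $p=\bar p(\vartheta)e^{-\omega}$, so
\be
\dot\omega=\sigma+1-e^\omega-2b\,\bar p(\vartheta)\sinh\omega .
\ee
The function $\omega$ is bounded, because $y/u$ and $\bar y/\bar u$ lie between positive constants. Applying $(\ast)$ to $-\omega$ gives $\omega\geq0$, and likewise $\tilde\omega\geq0$. Since $\bar p(\tilde\vartheta)\leq\bar p(\vartheta)$, we can then apply $(\ast)$ to $\omega-\tilde\omega$ and find $\tilde\omega\geq\omega$. So $\tilde\vartheta-\vartheta$ is nondecreasing. Its limits are $(q/2)\ln(\tilde c/c)$ at $-\infty$ and $\ln(\tilde m/m)$ at $+\infty$. With \eqref{cm} and $2/q=1+bq$, this gives
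\be\label{mass}
\ln\frac{\tilde m}{m}\leq\ln\frac{\tilde c}{c}\leq(1+bq)\ln\frac{\tilde m}{m},\qquad\|\tilde p-p\|\leq q\ln\frac{\tilde m}{m}.
\ee
In particular, at fixed drive the amplitude is a continuous function of $m$ that takes every positive value.

Now let $p$ and $\tilde p$ be two monopoles of the same model. The norms $\|\tilde p_k-p_k\|$ are finite, since both functions are $\nu_k+O(e^t)$ at $-\infty$. Sector $n$ feels the drives $\sigma=\sum_{k\neq n}a_{nk}p_k$ and $\tilde\sigma=\sum_{k\neq n}a_{nk}\tilde p_k$. Take the solution with drive $\tilde\sigma$ whose mass parameter is adjusted so that it has the core amplitude of $p_n$. We compare it with $p_n$ through \eqref{kato}, and with $\tilde p_n$ through \eqref{mass}. Since $b_{nn}q_n\geq1$, the triangle inequality yields
\be\label{lip}
\|\tilde p_n-p_n\|\leq\sum_kC_{nk}\|\tilde p_k-p_k\|,\qquad C_{nk}=q_na_{nk}(1-\delta_{nk}).
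\ee

We can combine this with Sec.~\ref{pair}. Draw an arrow $k\to n$ whenever $a_{nk}>0$. Place two sectors in the same \emph{block} if each can be reached from the other along arrows. The blocks can be ordered so that each depends only on itself and on earlier ones. Suppose that two monopoles agree on all blocks before a given one. On that block they solve the same driven problem. They agree there by Sec.~\ref{pair} if it has at most two sectors. They agree by iteration of \eqref{lip} if the restriction of $C$ to it has spectral radius less than one. Induction gives our second result.

\emph{The monopole is unique if, on each block with three or more sectors, $C$ has spectral radius less than one. In particular, it is unique for $N\leq2$, for all triangular matrices $(a_{nk})$, and whenever the off-diagonal part of $(a_{nk})$ has spectral radius less than one.}

\subsection{Third Model}

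As an illustration, we place any number of shells at prescribed radii $R_2,\dots,R_N$. Take $v_n=1$ and a standard core, $P_1=1$ and $g_1=1$, so that $H_1=\coth r-1/r$. For $n\geq2$ choose $P_n=|\phi_1|^{-\lambda}$ and $g_n=H_1(R_n)^{-\lambda}$. The monopole is unique, and $m_nw_n=[H_1(r)/H_1(R_n)]^\lambda$. Let $\lambda\to\infty$. By \eqref{single} and \eqref{est}, $u_n\to0$ for $r<R_n$, while $H_n\to1$ and $u_n\to\infty$ for $r>R_n$. By \eqref{rho}, the whole energy of sector $n$ concentrates on the sphere $r=R_n$. A single thin shell in an external medium was obtained in Ref.~\cite{silva}.

\section{MODELS WITH SEVERAL MONOPOLES}\label{several}

We now fix $N\geq3$ and close a chain of sectors into a ring. We take $v_n=1$, so that $m_n=g_n$, and
\be\label{ring}
\begin{aligned}
P_1&=|\phi_N|^{-\kappa\lambda},& g_1&=1,\\
P_n&=|\phi_{n-1}|^{-\lambda^{2n-3}},& g_n&=3^\lambda\qquad(2\leq n\leq N-1),\\
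P_N&=|\phi_{N-1}|^{-\lambda^{2N-3}}|\phi_N|^{-(2\lambda^2-1)},\qquad& g_N&=2\lambda^2 .
\end{aligned}
\ee
Here $\kappa$ and $\lambda$ are positive integers. We shall first fix $\kappa$ and then take $\lambda$ large.

The idea is the following. Sectors $2,\dots,N-1$ act as relays, which switch on sector $N$ where $H_1>1/3$. Left alone, sector $N$ forms a thin wall at $r=1$, much like a magnetic bag~\cite{bag}. Such a wall expels sector $1$ from its interior. This raises $H_1(1)$ from $\coth1-1<1/3$ to nearly $\sqrt2-1>1/3$, and so keeps the relays switched on. If there is no wall at $r=1$, the relays are off there and none forms. We prove that both situations occur.

\subsection{The Return Map}

Given a drive $\sigma=\sigma_1$ for the first sector, we solve the sectors in turn, with $\sigma_n=\lambda^{2n-3}p_{n-1}$ for $n\geq2$. Each step has a unique solution by Sec.~\ref{pair}. We then set
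\be
\mathcal F(\sigma)=\hat\sigma=\kappa\lambda\,p_N .
\ee
Monopoles of \eqref{ring} are the fixed points of $\mathcal F$. We write $w$, $w_n$ and $\hat w=H_N^{\kappa\lambda}$ for the weights associated with $\sigma$, $\sigma_n$ and $\hat\sigma$ as in \eqref{single}. Arguments of functions in this section are radii.

Since $b_{NN}=2\lambda^2$, Eq.~\eqref{q} gives $\lambda p_N\leq1$, that is, $\hat\sigma\leq\kappa$. Let $M$ be the largest entry of $(b_{nk})$, define $T$ by $e^T=2eM$, and put
\be
\mathcal S=\{\sigma\text{ continuous}:\ 0\leq\sigma\leq\kappa,\ \ \sigma\leq e^{T-t}\text{ for }t\geq T\}.
\ee
Suppose that the drive of some sector is at most $e^{T-t}$ for $t\geq T$. Its weight is at least $1/e$ in that range. Since $m\geq1$, \eqref{est} gives $H^b\geq1/2$, and so $p\leq1/y\leq2e/r=e^{T-t}/M$. The next drive thus obeys the same bound, and $\mathcal F$ maps $\mathcal S$ into itself.

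At each step the solutions and their derivatives are bounded uniformly in $\sigma\in\mathcal S$, by \eqref{ric} and \eqref{q}. If the drives converge, every subsequential limit of the solutions solves the limiting problem, by dominated convergence, and that problem has only one solution. Hence $\mathcal F$ is compact and continuous in the norm of Sec.~\ref{gen}.

\subsection{The Core and the Relays}

Since $\coth1-1=2/(e^2-1)<1/3$, we can fix $r_+>1$ with $\coth r_+-1/r_+<1/3$. We claim that, for all small $\epsilon>0$ and every drive $\sigma$,
\begin{align}
w(\epsilon)\geq1-\epsilon\quad&\Longrightarrow\quad H_1(r_+)<1/3,\label{ca}\\
w(1+\epsilon)\geq1-\epsilon\ \text{ and }\ w(1-\epsilon)\leq\epsilon\quad&\Longrightarrow\quad H_1(0.9)>0.36 .\label{cb}
\end{align}
Otherwise there is a sequence of counterexamples with $\epsilon\to0$. Put $R=0$ in the first case and $R=1$ in the second. We have $0\leq\dot H_1\leq1$ and $0\leq u_1'\leq w\leq1$, so a subsequence converges locally uniformly. The limit solves \eqref{single} with $b=m=w=1$ on $r>R$. It has $H(\infty)=1$ by \eqref{est}, and $K(R)=1$ because $u_1\leq\int_0^rw\,dr$.

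The functions $G=H+1/r$ and $Q=K/r$ obey $G'=-Q^2$ and $Q'=-GQ$. Therefore $G^2-Q^2=1$ and $G=\coth(r+\text{const})$. For $R=0$ the constant vanishes, so $H(r_+)<1/3$. For $R=1$ we have $Q(1)=1$, so $H(1)=\sqrt2-1>0.4$. Moreover $p_1\leq1$ implies $H_1(0.9)\geq0.9H_1(1)$. Both cases contradict the choice of the sequence, and the claim follows.

From now on we fix such an $\epsilon<0.1$, and an integer $\kappa$ with
\be\label{kappa}
(1-\epsilon)^\kappa<\epsilon .
\ee

To describe the relays, take any sequence $\lambda\to\infty$ and any drives $\sigma\in\mathcal S$ along it. For fixed $r>0$ and $\delta>0$ we claim that
\begin{align}
3H_1(r)\geq1+\delta\quad&\Longrightarrow\quad w_N(r)\to1,\label{on}\\
3H_1(r)\leq1-\delta\quad&\Longrightarrow\quad\text{for each }r_1<r,\ \ \sigma_N\geq\lambda^2/3\text{ on }(0,r_1]\text{ for large }\lambda.\label{off}
\end{align}
Both follow by induction along the chain, starting from $m_2w_2=(3H_1)^\lambda$. Let $2\leq n\leq N-1$.

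For \eqref{on}, suppose that $m_nw_n(r)$ grows exponentially with $\lambda$. By \eqref{est}, $1-H_n(r)$ is exponentially small, so $w_{n+1}(r)=H_n(r)^{\lambda^{2n-1}}\to1$. If $n+1<N$, then $m_{n+1}w_{n+1}(r)$ again grows exponentially.

For \eqref{off}, suppose that $m_nw_n(r_1)\to0$ for each $r_1<r$. By \eqref{est}, $K_n^2\geq1/2$ on $(0,r_1]$ for large $\lambda$. Also $S_n\leq2+\lambda^{2n-3}\leq3\lambda^{2n-3}$. The lower bound in \eqref{sand} gives $\sigma_{n+1}=\lambda^{2n-1}p_n\geq\lambda^2/3$ on $(0,r_1]$. For $r_2<r_1$ it follows that $m_{n+1}w_{n+1}(r_2)\leq m_{n+1}(r_2/r_1)^{\lambda^2/3}\to0$, which completes the induction.

In the last sector we put $\psi=H_N^{2\lambda^2}$. Then \eqref{single} becomes
\be\label{wall}
\psi'=\frac{f(u_N)}{r^2w_N},\qquad u_N'=2\lambda^2w_N\psi,\qquad\hat w=\psi^{\kappa/(2\lambda)} .
\ee
Since $\psi\geq1-1/(rw_N)$ by \eqref{est}, we obtain
\be\label{out}
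r>1\ \text{ and }\ w_N(r)\to1\quad\Longrightarrow\quad\liminf\psi(r)>0\ \text{ and }\ \hat w(r)\to1 .
\ee

\subsection{The Three Monopoles}

Consider the sets
\be
\mathcal O_{\rm in}=\{\sigma\in\mathcal S:\ w(1+\epsilon)>1-\epsilon,\ w(1-\epsilon)<\epsilon\},\qquad
\mathcal O_{\rm out}=\{\sigma\in\mathcal S:\ w(\epsilon)>1-\epsilon\}.
\ee
They are convex and relatively open, because $\ln w(r)$ is linear in $\sigma$ and continuous on $\mathcal S$. Their closures are disjoint, because $w$ is nondecreasing. The second set contains $\sigma=0$. By \eqref{kappa}, the first contains a drive that equals $\kappa$ for $t\leq0$ and then falls quickly to zero. We show that, for large $\lambda$, $\mathcal F$ maps the closure of each set into the set itself. It suffices to verify this along some subsequence of an arbitrary sequence $\lambda\to\infty$, with arbitrary drives in the closure.

Let first $\sigma\in\overline{\mathcal O}_{\rm in}$. By \eqref{cb} and \eqref{on}, $w_N\to1$ uniformly on $r\geq0.9$. Then \eqref{out} gives $\hat w(1+\epsilon)\to1$, which is the first condition.

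For the second condition, note that $u_N(r_1)\to0$ for every $r_1\in[0.9,1)$. If not, $f(u_N)\geq c>0$ on $r\geq r_1$ along a subsequence. Then \eqref{wall} gives $\psi(r)\geq c(1/r_1-1/r)$, so $u_N(r)\to\infty$ for every $r>r_1$. This leads to the contradiction
\[
1\geq\int_{r_1}^\infty\psi'\,dr\geq\int_{r_1}^\infty\frac{f(u_N)}{r^2}\,dr\longrightarrow\frac1{r_1}>1 .
\]
We now integrate \eqref{ric}, which reads
\[
\dot p_N=2K_N^2-p_N(1+\sigma_N)-2(\lambda p_N)^2,
\]
over the interval $I=[\ln(1-\epsilon),0]$ of $t$. There $p_N\leq1/\lambda$, $K_N\to1$ in the interior, and $\int_I\sigma_N\,dt\leq-\ln w_N(0.9)\to0$. Hence $\int_I(\lambda p_N)^2dt\to|I|$. Since $\lambda p_N\geq(\lambda p_N)^2$, we find
\[
\limsup\hat w(1-\epsilon)\leq e^{-\kappa|I|}=(1-\epsilon)^\kappa<\epsilon .
\]
Thus $\hat\sigma\in\mathcal O_{\rm in}$ for large $\lambda$.

Let now $\sigma\in\overline{\mathcal O}_{\rm out}$. By \eqref{ca} and \eqref{est}, $H_1(r_+)<1/3<H_1(2)$. Along a subsequence, the radius at which $H_1=1/3$ tends to some $r_0\in[r_+,2]$. From \eqref{sand} and $u_1\leq r$ we get $p_1\geq2e^{-2r}/(2+\kappa)$, a bound independent of $\lambda$. So \eqref{on} applies at every $r>r_0$, and \eqref{off} applies at every $r<r_0$.

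For $r>r_0$, \eqref{out} gives $\int_{\ln r}^\infty\hat\sigma\,dt\to0$. For $r<r_0$, the upper bound in \eqref{sand} gives $p_N\leq6/\lambda^2$ on $(0,r]$, so $\hat\sigma\leq6\kappa/\lambda$ there. On the remaining interval around $r_0$, which can be taken arbitrarily short, $\hat\sigma\leq\kappa$. Therefore $\hat w(\epsilon)\to1$, and $\hat\sigma\in\mathcal O_{\rm out}$ for large $\lambda$.

We finish with Amann's three-solution argument~\cite{amann}. It uses the fixed point index of compact maps on relatively open subsets of a closed convex set. This index is additive and homotopy invariant, equals one for a constant map into the subset, and vanishes when there is no fixed point. Let $\mathcal O$ be $\mathcal O_{\rm in}$, $\mathcal O_{\rm out}$ or $\mathcal S$, and pick $\sigma_0\in\mathcal O$. For $0\leq s\leq1$, the map $s\mathcal F+(1-s)\sigma_0$ sends $\overline{\mathcal O}$ into $\mathcal O$, so it has no fixed point on the relative boundary. The index of $\mathcal F$ is thus one on each of the three sets. It is then $-1$ on $\mathcal S\setminus(\overline{\mathcal O}_{\rm in}\cup\overline{\mathcal O}_{\rm out})$. We obtain three distinct fixed points. They differ in the gauge invariant function $|\phi_N|$, which vanishes only at the origin.

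\emph{For every $N\geq3$, with $\kappa$ as in \eqref{kappa} and all sufficiently large $\lambda$, the model \eqref{ring} has at least three monopoles. They have the same charges, vacuum values and energy, and no two are related by a gauge transformation or a Euclidean motion.}

The same estimates, together with \eqref{rho}, locate the shells as $\lambda\to\infty$. For a monopole in $\mathcal O_{\rm in}$, the energy of sector $N$ concentrates on the sphere $r=1$, while that of the relays is confined to $r\leq0.9$. For a monopole in $\mathcal O_{\rm out}$, along subsequences, the energy of all the sectors $2,\dots,N$ concentrates on a single sphere of radius $r_0\geq r_+>1$. Finally, decoupled copies of the ring with three sectors give models with $N$ sectors and at least $3^{\lfloor N/3\rfloor}$ monopoles.

\section{DISCUSSION}\label{disc}

We have proved that multimagnetic monopoles exist in all the power-law models of Ref.~\cite{multi}, including those with feedback, and that their cores are governed by \eqref{nu}. Each example studied numerically in that work has exactly one monopole, and so does every model with two sectors. With three sectors, the same Lagrangian can have several spherical minima of the energy in one topological class, with differently arranged shells. Three is therefore the smallest number of sectors, and the smallest block size, for which uniqueness can fail.

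Our results concern spherically symmetric fields of unit charge in each sector. The proof in Sec.~\ref{several} gives neither the exact number of monopoles nor an explicit threshold for $\lambda$. Section~\ref{weak} does give a necessary condition: a ring can have several monopoles only if the product of the $C_{nk}$ around it is at least one. We have not decided uniqueness for strongly coupled blocks of three or more sectors whose loops all have length two, such as $1\leftrightarrow2\leftrightarrow3$. It would also be interesting to find the energy barrier between the monopoles of a ring, and to learn whether they are joined by BPS configurations without spherical symmetry.

\end{document}
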